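\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\bf Exact and perpetual returns of rotating waves\vspace{2mm}\\ in AdS and on the three-sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{center}
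{\bf ABSTRACT}\vspace{3mm}
\end{center}

Time-averaging of the cubic wave equation in AdS$_{d+1}$ and on $S^3$ is known to produce a family of maximally rotating solutions whose energy spectrum returns periodically to its initial shape. For waves of amplitude $\eps$, this approximation is limited to times of order $1/\eps^2$. We prove that the returns take place in the full wave equation and last forever. Every solution of the known family with a time-dependent spectrum is a limit of exact solutions whose spectrum is exactly periodic, and exact solutions with this property exist at all amplitudes. In AdS$_3$, AdS$_4$ and on $S^3$, we also find open sets of initial data, with no symmetry imposed, for which accurate returns continue for all times. The known family turns out to be the low-spin part of a set of constrained minimizers, which provides returning solutions at arbitrarily large spin per unit charge. Integrability plays no role in the argument.

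\vfill
\end{titlepage}

\section{Introduction}

In a cavity with resonant normal frequencies, even a very weak nonlinearity can redistribute a finite fraction of the energy among the modes. The energy may cascade to short wavelengths, as in the conjectured instability of Anti-de Sitter (AdS) spacetime \cite{BR}, or it may come back to the modes it started from. When it does come back, one would like to know whether the returns are a transient or a permanent feature of the motion.

The usual tool for such questions is time-averaging. It replaces the wave equation for a field of amplitude $\eps$ by a {\it flow system} in the slow time $\tau=\eps^2t$ (see \cite{review} for a review). Solutions with an exactly periodic mode spectrum were found for the conformal flow in \cite{CF} and for the Lowest Landau Level (LLL) equation in \cite{LLL}. Craps, Evnin and Luyten \cite{CEL} obtained them for a complex scalar with a cubic nonlinearity in AdS$_{d+1}$ and on $S^3$, where they fill an invariant manifold of complex dimension three in the maximally rotating sector. Later work extended this manifold to a large class of flows \cite{solvable}, traced it to the center-of-mass motion in the original equation \cite{breathing}, and identified its quantum counterpart at first order in the coupling \cite{CDE}. All of these results concern the leading order in the nonlinearity, and leave open what happens at $t\gg1/\eps^2$.

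The rigorous results we know of for the unaveraged equations deal with other types of motion. Small time-periodic solutions for real fields have been constructed in AdS$_4$ and on $S^3$ under Diophantine conditions on the frequency \cite{CS,BLS}. Some of those close to a single mode are stable for exponentially long times \cite{CS}, and a few large ones have been obtained with computer assistance \cite{FM}. Slow energy exchange lasting for all times has been established by KAM methods for special solutions of the quintic Schr\"odinger equation on a circle \cite{HP}.

Our purpose here is to carry the returns of \cite{CEL} over to the full wave equation, and to enlarge their family. We shall obtain three results, stated precisely at the ends of sections~\ref{sec:flow}, \ref{sec:perp} and \ref{sec:exact}.
\begin{itemize}
\item[(I)] The maximally rotating flow has solutions with a periodic spectrum for all allowed values of its quadratic charges. They are labelled by the spin per unit charge in the rest frame, $j\ge0$. The manifold of \cite{CEL} is exactly the part with $j\le1$.
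\item[(II)] Small solutions of the full equation that start near these configurations keep performing accurate returns for all times. This holds on open sets of finite energy data in AdS$_3$, AdS$_4$ and on $S^3$. In higher dimensions, it holds for any global solution with such data that obeys the conservation laws.
\item[(III)] In every dimension $d\ge2$ and at every amplitude, the full equation has solutions with an exactly periodic spectrum. Every solution of \cite{CEL} with a time-dependent spectrum is a limit of these as $\eps\to0$. No Diophantine conditions are needed.
\end{itemize}

Several of our tools are borrowed. Within flow systems, the use of boosts to turn stationary states into returning solutions is due to \cite{twofam,solvable}. Constrained minimizers have been studied for the LLL equation in \cite{GGT} and for Schr\"odinger equations with prescribed angular momentum in \cite{NSS}, and rigidly rotating waves have been constructed variationally in \cite{Muk,KW}. Deducing stability from compactness of minimizing sequences is the method of \cite{CL}; see \cite{BHP} for stability of the ground state of the conformal flow. The inequality (\ref{sharp}) below is an $SU(1,1)$ version of a known bound for the LLL \cite{HV,LS,Schwinte}. What we add is the observation that the Hamiltonian of the maximally rotating flow is the restriction of an {\it exactly} conserved charge of the wave equation, and that this charge commutes with the boosts. This lets us dispense with time-averaging altogether.

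Section~\ref{sec:setup} collects the conservation laws and relates them to the flow. In section~\ref{sec:flow}, we introduce a minimization problem and use it to construct returning solutions of the flow. Section~\ref{sec:perp} treats nearby solutions of the full equation, and section~\ref{sec:exact} gives the exact returns. We comment on the scope of the results in section~\ref{sec:disc}.

\section{Conserved charges of cubic waves and the maximally\\ rotating sector}\label{sec:setup}

We consider a complex field satisfying $\Box\phi-\de(\de-d)\phi=|\phi|^2\phi$ in global AdS$_{d+1}$ of unit radius, with Dirichlet boundary conditions. We assume $d\ge2$ and $\de>d/2$, which covers all masses above the Breitenlohner-Freedman bound. The metric is $c^{-2}(-dt^2+d\Omega_d^2)$, where $d\Omega_d^2$ is the round metric on the hemisphere $\Sigma=\{y\in S^d:\ y_{d+1}>0\}$, and we write
\beq
c=y_{d+1},\qquad \zeta=y_1+iy_2=|\zeta|e^{i\ph},\qquad s=\de-\tfrac{d-1}2 .
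\eeq
Substituting $\phi=\eps\gamma^{-1/2}c^{(d-1)/2}v$, with a constant $\gamma>0$ to be fixed below, gives
\beq\label{wave}
\del_t^2v+\cA v+\eps^2W|v|^2v=0,\qquad \cA=-\Delta_{S^d}+\frac{(d-1)^2}4+\frac{s(s-1)}{c^2},\qquad W=\frac{c^{d-3}}\gamma .
\eeq
The conformal cubic wave equation on $R\times S^3$ has the same form, with $d=3$, $\de=1$, $s=0$ and $\Sigma=S^3$, and we treat the two cases together. All integrals are over $\Sigma$ with the round measure. In AdS we have $s(s-1)>-1/4$, so by Hardy's inequality the form domain of $\cA$ is $H^1_0(\Sigma)$. On $S^3$, this symbol will mean $H^1(S^3)$.

Let $e_I\propto e^{im_I\ph}$ be an orthonormal basis with $\cA e_I=\om_I^2e_I$. The frequencies are $\om_I=\de+2r+l$, where $l\ge|m_I|$ is the total angular momentum and $r\ge0$ is the radial overtone number, absent on $S^3$ \cite{CEL}. Hence $\om_I-m_I-\de$ is a nonnegative integer. It vanishes only for the {\it maximally rotating} modes
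\beq
e_n\propto c^s\zeta^n,\qquad \om_n=\de+n,\qquad m_n=n\ge0 .
\eeq
We expand Cauchy data $\psi=(v,\Pi)$, with $\Pi=\del_tv$, as
\beq
v=\sum_I\frac{a_Ie_I+\bar b_I\bar e_I}{\sqrt{2\om_I}},\qquad \Pi=-i\sum_I\sqrt{\frac{\om_I}2}\,(a_Ie_I-\bar b_I\bar e_I),
\eeq
and refer to the mode energies $\cE_I=\om_I(|a_I|^2+|b_I|^2)$ as the spectrum. The phase space $\cX$ consists of the data for which
\beq
\|\psi\|=\Big(\sum_I\cE_I\Big)^{1/2}+H^{1/4}<\infty,\qquad H=\int W|v|^4 .
\eeq
In other words, $v\in H^1_0\cap L^4(W)$ and $\Pi\in L^2$. The charge, angular momentum and energy are
\begin{align}
Q&=-2\,{\rm Im}\int\bar v\,\Pi=\sum_I(|a_I|^2-|b_I|^2),\\
J&=-2\,{\rm Re}\int\bar\Pi\,\del_\ph v=\sum_Im_I(|a_I|^2+|b_I|^2),\\
E&=\int\big(|\Pi|^2+\bar v\cA v\big)+\frac{\eps^2}2H=\sum_I\cE_I+\frac{\eps^2}2H .
\end{align}
The combination that will matter most is
\beq\label{Fdef}
F=\frac2{\eps^2}(E-J-\de Q)=H+\frac{2D}{\eps^2},
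\eeq
where
\beq
D=\sum_I\Big[(\om_I-m_I-\de)|a_I|^2+(\om_I-m_I+\de)|b_I|^2\Big]\ge0 .
\eeq
The form $D$ vanishes precisely on the maximally rotating sector $\cR\subset\cX$, in which the only nonzero amplitudes are the $a_I$ of the modes $e_n$.

We also need the symmetries that act linearly on the AdS embedding coordinates $(e^{it}/c,\zeta/c)$. They form the group $U(1,1)$, or rather its cover, since $t$ is not periodic. Its center is generated by $K=\del_t+\del_\ph$. The $SU(1,1)$ factor is generated by $\del_t-\del_\ph$ and the {\it boosts}. With $B\in\mathbb C$, $A=\sqrt{1+|B|^2}$, $z=\zeta e^{-it}$ and $\rho=|A+Bz|$, a boost is the map
\beq\label{boost}
t'=t+\arg(A+Bz),\qquad \zeta'=\frac{A\zeta+\bar Be^{it}}\rho,\qquad y_i'=\frac{y_i}\rho\quad(i\ge3),
\eeq
where $|\arg|<\pi/2$. This is a smooth conformal diffeomorphism of the whole cylinder $R\times S^d$. It multiplies the metric by $\rho^{-2}$, sends $c$ to $c/\rho$, and acts on $z$ by a M\"obius transformation. It maps solutions of (\ref{wave}) to solutions according to
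\beq\label{Gv}
(Gv)(t,y)=\rho^{-(d-1)/2}\,v(t',y').
\eeq
Since $Kz=0$, the operation $G$ commutes with simultaneous equal shifts of $t$ and $\ph$.

The generators of $SU(1,1)$ act on the positive frequency normal modes and preserve the Klein-Gordon product. The eigenvalues $(\om_I+m_I)/2$ of $\frac i2(\del_t-\del_\ph)$ are positive, so the modes fall into lowest weight ladders. We choose the basis accordingly: $I=(\sigma,n)$ with $n\ge0$ and $(\om_I+m_I)/2=k_\sigma+n$, while $\om_I-m_I$ depends only on $\sigma$. The maximally rotating modes form one such ladder, with $k_\sigma=\de/2$. The Noether charges of $SU(1,1)$ are
\begin{align}
L&=\frac{E+J}2=L_2+\frac{\eps^2}4H,& L_2&=\sum_{\sigma,n}(k_\sigma+n)\big(|a_{\sigma n}|^2+|b_{\sigma n}|^2\big),\\
Z&=Z_2+\frac{\eps^2}4\int W\zeta|v|^4,& Z_2&=\sum_{\sigma,n}\sqrt{(n+1)(n+2k_\sigma)}\,\big(\bar a_{\sigma,n+1}a_{\sigma n}+\bar b_{\sigma,n+1}b_{\sigma n}\big).
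\end{align}
The inequality $2\sqrt{(n+1)(n+2k)}\,|a_{n+1}a_n|\le(n+1)|a_{n+1}|^2+(n+2k)|a_n|^2$ gives
\beq\label{cone}
|Z_2|\le L_2 .
\eeq

From now on, a solution will be represented by its corotating data
\beq\label{corot}
\psi(t)=e^{i\de t}\,(v,\del_tv)(t,\ph+t),
\eeq
where the other angles are suppressed. This changes only the phases of the amplitudes, and makes $Z(\psi(t))$ constant, along with $Q$, $L$ and $F$. We denote the maximally rotating amplitudes of $\psi$ by $\al_n$. Projecting (\ref{wave}) on $e_n$ gives, without any approximation,
\beq\label{slow}
i\frac{d\al_n}{d\tau}=\frac12\frac{\del H}{\del\bar\al_n}(\psi),\qquad \tau=\eps^2t .
\eeq
The right-hand side is a continuous function on $\cX$, bounded on bounded sets.

We call a weak solution $\psi\in C(\mathbb R,\cX)$ {\it conservative} if $Q$, $L$, $Z$ and $F$ are constant along it. For $d=2,3$, including $S^3$, all data in $\cX$ launch a unique global solution, and it is conservative. Indeed, $v\mapsto W|v|^2v$ is then Lipschitz from bounded sets of $H^1_0$ to $L^2$. For $d=3$ this follows from $H^1\subset L^6$. For $d=2$ it follows from the same embedding on the hyperbolic plane, which controls $\int c^{-2}|v|^6$ by $\int(|\nabla v|^2+c^{-2}|v|^2)$. The usual contraction argument gives local solutions, and energy conservation makes them global. The conservation laws hold at this regularity because the quadratic parts of the charges are bounded forms preserved by the linear evolution. Their derivatives are thus given by Duhamel's formula, and cancel those of the quartic parts after an integration by parts, which has no boundary term in $H^1_0$.

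It remains to evaluate $H$ on $\cR$. We shall use
\beq
\int c^{2q}|\zeta|^{2n}=\frac{\cN_q\,n!}{\big(q+\frac{d+1}2\big)_n},\qquad \cN_q=\int c^{2q},
\eeq
where $(x)_n$ is the Pochhammer symbol. Taking $q=s$ normalizes the modes, and shows that on $\cR$
\beq
v=\frac{c^s\,u(\zeta)}{\sqrt{2\de\cN_s}},\qquad u(z)=\sum_nf_n\al_nz^n,\qquad f_n=\sqrt{\frac{(\de)_n}{n!}} .
\eeq
We identify points of $\cR$ with these holomorphic functions $u$ on the unit disk. Taking $q=2s+(d-3)/2$, and fixing $\gamma=\cN_q/(2\de\cN_s)^2$ with this $q$, we get
\beq\label{HR}
Q=\|u\|_\de^2,\qquad H=\|u^2\|_{2\de}^2,\qquad\text{where}\quad\Big\|\sum_ng_nz^n\Big\|_x^2=\sum_n\frac{n!\,|g_n|^2}{(x)_n}.
\eeq
If $\psi$ in (\ref{slow}) is replaced by its projection on $\cR$, one obtains for $\be_n=\al_n/f_n$
\beq\label{flow}
i\frac{d\be_n}{d\tau}=\sum_{m=0}^\infty\frac{f_m^2\,(n+m)!}{(2\de)_{n+m}}\,\bar\be_m\sum_{k=0}^{n+m}f_k^2f_{n+m-k}^2\,\be_k\be_{n+m-k}.
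\eeq
Up to the normalization of time, this is the maximally rotating flow of \cite{CEL}. Its Hamiltonian is therefore the restriction of $F/2$ to $\cR$. By the Cauchy-Schwarz inequality, $\|u_1u_2\|_{2\de}\le\|u_1\|_\de\|u_2\|_\de$, so the flow has a locally Lipschitz vector field in the norm $\|\cdot\|_\de$, and its solutions are unique.

When discussing the flow, we set $\eps=0$ in the charges, so that $E=J+\de Q$, $L=J+\de Q/2$ and $Z=Z_2$. Applying (\ref{Gv}) to the linear solution $c^se^{-i\de t}u(\zeta e^{-it})$ gives the action of boosts on $\cR$:
\beq\label{Gu}
(Gu)(z)=(A+Bz)^{-\de}\,u\Big(\frac{Az+\bar B}{A+Bz}\Big).
\eeq
This is the standard unitary representation of weight $\de$, and $u^2$ transforms with weight $2\de$. Boosts thus preserve $Q$ and $H$, and are symmetries of the flow, as found in \cite{solvable}. The pair $(L,Z)$ transforms as a Lorentz vector in $1+2$ dimensions. For $u\ne0$ it is timelike, since the Cauchy-Schwarz inequality gives $|Z|^2\le J(J+\de Q)=L^2-\de^2Q^2/4$. Any $u$ with $Q=1$ can therefore be boosted to a rest frame with $Z=0$, where its angular momentum is
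\beq\label{jdef}
j(u)=\sqrt{L^2-|Z|^2}-\frac\de2\ge0 .
\eeq
The normalization $Q=1$ costs no generality, as the overall amplitude is carried by $\eps$.

\section{Weakly nonlinear returns at arbitrary spin}\label{sec:flow}

All of our solutions come from one problem:
\beq\label{P}
h_\eps(j)=\min\big\{F(\psi):\ Q(\psi)=1,\ E(\psi)\le\de+j\big\},\qquad j\ge\eps^2/2 .
\eeq
For $\eps>0$, the minimum is taken over $\cX$. For $\eps=0$, it is taken over $\cR$ with $F=H$, and we write $h=h_0$. We begin with properties common to all $\eps\ge0$.

The constraints can be met, since the state with $\al_0=1$ and no other modes has $E=\de+\eps^2/2$. A minimizing sequence has bounded $E$ and $H$, so a subsequence converges weakly in $\cX$. The functionals $E$ and $F$ are convex and continuous, hence weakly lower semicontinuous, while $Q$ is weakly sequentially continuous because $\om_I\to\infty$. The minimum is therefore attained.

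Let $\psi$ be a minimizer. Set aside for a moment the degenerate case in which $E=\de+j$ and $dE$ is proportional to $dQ$. In all other cases, the Lagrange multiplier rule gives
\beq\label{lagr}
dF+2\nu\,dE=2\mu\,dQ,\qquad\nu\ge0,
\eeq
with $\nu=0$ if $E<\de+j$. The returns will have frequency set by $\nu$, so it is essential to show that $\nu\ne0$.

Suppose that $\nu=0$. Evaluating (\ref{lagr}) on the vector $\psi$ itself gives $\mu\ge H(\psi)>0$. Moreover, $\psi$ is a critical point of $F-2\mu Q$ and minimizes this functional locally on a submanifold of real codimension at most two. The second variation must be nonnegative on the tangent space of that submanifold. For every $n$, this tangent space contains a vector $w\in\cR$ with $Q(w)=1$ that involves only the modes $n$ and $n+1$. Adding a multiple of $w$ does not change $D$, and so
\beq\label{hess}
\frac{d^2}{d\theta^2}(F-2\mu Q)(\psi+\theta w)\Big|_{\theta=0}\le12\sqrt{H(\psi)H(w)}-4\mu .
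\eeq
By (\ref{HR}), the single mode $\al_n=1$ has $H=f_n^4(2n)!/(2\de)_{2n}=O(1/n)$. Since $H^{1/4}$ obeys the triangle inequality, $H(w)=O(1/n)$ as well. Then (\ref{hess}) is negative at large $n$, which is a contradiction. We conclude that {\it every minimizer has $E=\de+j$, and either it is degenerate or it satisfies (\ref{lagr}) with $\nu>0$.} In particular, $h_\eps$ is strictly decreasing. If $h_\eps(j')=h_\eps(j)$ with $j'<j$, a minimizer for $j'$ would be a minimizer for $j$ with $E<\de+j$.

For the rest of this section, $\eps=0$. Minimizers then have $J=j$. They also have $Z=0$, since otherwise a boost to the rest frame would produce a minimizer with lower $E$. Boosting an arbitrary state to its rest frame, we obtain
\beq\label{Hh}
H(u)\ge h(j(u))\qquad\text{for all }u\in\cR\text{ with }Q=1 .
\eeq
Given $L_*>0$ and $Z_*\in\mathbb C$ with $L_*^2-|Z_*|^2=(j+\de/2)^2$ and $j\ge0$, define
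\beq
\cM(L_*,Z_*)=\big\{u\in\cR:\ Q=1,\ L=L_*,\ Z=Z_*,\ H=h(j)\big\}.
\eeq
This set consists of the states $Gu$, where $u$ is a minimizer of (\ref{P}) and $G$ is the boost taking $(j+\de/2,0)$ to $(L_*,Z_*)$.

In components, (\ref{lagr}) reads
\beq\label{stat}
\frac12\frac{\del H}{\del\bar\al_n}=(\lambda-\nu n)\al_n,\qquad\nu>0,
\eeq
with $\lambda=\mu-\nu\de$. A degenerate minimizer is a single mode, which satisfies (\ref{stat}) for any $\nu$ and a suitable $\lambda$. The solution of the flow starting at $Gu$ is thus
\beq\label{flowsol}
Gu_\tau,\qquad u_\tau(z)=e^{-i\lambda\tau}u(e^{i\nu\tau}z).
\eeq
It stays in $\cM(L_*,Z_*)$ and comes back to its initial value, up to a phase, at $\tau=2\pi/\nu$.

We call $j>0$ {\it regular} if it is not an integer and $h$ is differentiable at $j$. Almost every $j$ is regular, because $h$ is monotonic. For regular $j$, a minimizer $u$ contains at least two modes, so $dQ$ and $dJ$ are independent, and there is a smooth curve through $u$ with $Q=1$ and $J=j+\theta$. Using it as a trial state and applying (\ref{lagr}) gives $h(j+\theta)\le h(j)-2\nu\theta+O(\theta^2)$ for both signs of $\theta$. Hence $\nu=-h'(j)/2$, and all the solutions (\ref{flowsol}) have the same return time
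\beq\label{period}
T(j)=\frac{4\pi}{|h'(j)|}.
\eeq

For regular $j$ and $Z_*\ne0$, energy really does move between the modes. In this case $B\ne0$, and by (\ref{Gu}) the two lowest amplitudes of $Gu_\tau$ satisfy
\beq
|\al_0|=\frac{|u(\xi)|}{A^\de},\qquad|\al_1|=\frac{\big|\xi u'(\xi)-\de|B|^2u(\xi)\big|}{\sqrt\de\,|B|A^{\de+1}},\qquad\xi=\frac{\bar B}Ae^{i\nu\tau}.
\eeq
If $|\al_0|$ is constant, then $|u|$ is a nonzero constant on the circle traced by $\xi$, and $\xi u'/u$ is real there. If $|\al_1|$ is constant too, then $\xi u'/u$ is constant. This makes $u$ a monomial and $j$ an integer, contrary to assumption.

We now determine $h$ and the minimizers for $j\le1$. The idea, familiar from the LLL \cite{HV,LS,Schwinte}, is to compare the interaction of a pair of particles with their relative angular momentum. For each $M\ge0$, consider sequences $g_0,\ldots,g_M$ with the scalar product
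\beq
\langle g,\tilde g\rangle=\sum_{k=0}^Mf_k^2f_{M-k}^2\,\bar g_k\tilde g_k,\qquad\langle1,1\rangle=\frac{(2\de)_M}{M!}.
\eeq
Setting $g_k=\be_k\be_{M-k}$, we can write (\ref{HR}) as
\beq\label{QH}
Q^2=\sum_M\langle g,g\rangle,\qquad H=\sum_M\frac{|\langle1,g\rangle|^2}{\langle1,1\rangle}.
\eeq
Introduce the difference operator of the Hahn polynomials,
\beq
(\Lambda g)_k=(k+\de)(M-k)(g_k-g_{k+1})+k(M-k+\de)(g_k-g_{k-1}).
\eeq
It is self-adjoint because $(k+\de)f_k^2=(k+1)f_{k+1}^2$. It maps $k^r$ to $r(r+2\de-1)k^r$ plus lower powers of $k$. Its eigenvectors are therefore polynomials of degrees $r=0,\ldots,M$, with the simple eigenvalues $r(r+2\de-1)$. As $\Lambda$ commutes with the reflection $k\to M-k$, they have parity $(-1)^r$. Our $g$ is even, so it has no $r=1$ component, and
\beq\label{gap}
\langle g,\Lambda g\rangle\ge2(2\de+1)\Big(\langle g,g\rangle-\frac{|\langle1,g\rangle|^2}{\langle1,1\rangle}\Big),
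\eeq
with equality exactly when $g$ is a linear combination of $1$ and $k(M-k)$.

When the left-hand side is summed over $M$, the sums over $k$ and $M-k$ factorize, and they converge absolutely since $J<\infty$. The diagonal terms give $2J(J+\de Q)$. The off-diagonal terms give $-2|Z|^2$, because $Z=\sum_k(k+\de)f_k^2\bar\be_{k+1}\be_k$. Together with (\ref{QH}), this proves
\beq\label{sharp}
H\ge Q^2-\frac{J(J+\de Q)-|Z|^2}{2\de+1}.
\eeq
At $Q=1$, the numerator equals $j(j+\de)$ with $j=j(u)$.

Equality in (\ref{sharp}) means that, for some sequences $P$ and $R$,
\beq\label{eqcase}
\be_k\be_l=P_{k+l}+kl\,R_{k+l}\qquad\text{for all }k,l\ge0 .
\eeq
In terms of the formal series $\Phi(x)=\sum_n\be_nx^n/n!$, this says that $\Phi(x)\Phi(x')=\tilde P(x+x')+xx'\tilde R(x+x')$ for some series $\tilde P$ and $\tilde R$. Multiplying $\Phi$ by an exponential preserves this property. There are two cases.

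If $\be_0=0$, then $\tilde P=0$, and $\Psi=\Phi/x$ obeys $\Psi(x)\Psi(x')=\Psi(0)\Psi(x+x')$. Hence $\Phi=axe^{px}$.

If $\be_0\ne0$, we multiply $\Phi$ by a constant and an exponential to arrange $\be_0=1$ and $\be_1=0$. Equation (\ref{eqcase}) with $l=0$ and $l=1$ gives $P_n=\be_n=(1-n)R_n$ for $n\ge2$. For $k,l\ge2$ it then reduces to $R_kR_l=R_{k+l}$, whose solutions are $R_n=p^n$. Hence $\Phi=(1-px)e^{px}$ in this normalization.

In both cases the original series has the form $(b+ax)e^{px}$, and every such series satisfies (\ref{eqcase}). The states saturating (\ref{sharp}) are therefore exactly
\beq\label{ansatz}
\be_n=bp^n+anp^{n-1},\qquad|p|<1 .
\eeq
This is the invariant manifold of \cite{CEL}, with $a$ rescaled so as to include its limit at $p=0$.

The functions $u$ corresponding to (\ref{ansatz}) are linear polynomials divided by $(1-pz)^{\de+1}$. By (\ref{Gu}), these are the boosts of states with only $\al_0$ and $\al_1$ excited. Such a two-mode state with $Q=1$ has $j(j+\de)=(1+\de)|\al_1|^4$. The manifold thus covers exactly the range $0\le j\le1$, with all corresponding values of $(L,Z)$, and in this range
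\beq\label{explicit}
h(j)=1-\frac{j(j+\de)}{2\de+1},\qquad T(j)=\frac{4\pi(2\de+1)}{2j+\de}.
\eeq
The period agrees with \cite{CEL}. The endpoints $j=0,1$ are boosted single modes, whose spectrum is constant.

Since $j$ determines $|\al_0|$ and $|\al_1|$ in the two-mode state, any two states (\ref{ansatz}) with $Q=1$ and the same $j$ are related by a combination of phases, rotations and boosts. If both have $Z=0$, this combination fixes the vector $(L,0)$. It follows that for $j\le1$ the minimizer of (\ref{P}) is unique up to a phase and a rotation. We have arrived at our first result.

\medskip\noindent{\bf (I)} {\it For all $L_*>0$ and $Z_*$ with $j=\sqrt{L_*^2-|Z_*|^2}-\de/2\ge0$, the set $\cM(L_*,Z_*)$ is nonempty and invariant under the flow (\ref{flow}), and every solution in it is periodic up to a phase. For regular $j$, which includes all $0<j<1$ and almost all $j>1$, the spectrum has period (\ref{period}), and it is not constant if $Z_*\ne0$. The sets with $j\le1$ make up the $Q=1$ part of the manifold (\ref{ansatz}), and those with $j>1$ are disjoint from it.}

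\section{Perpetual returns in the full wave equation}\label{sec:perp}

The set $\cM$ is singled out by the values of $Q$, $L$, $Z$ and $F$, all of which are conserved by the full equation. We now show that approximately correct values of these charges force a state to be close to $\cM$. The danger is that a vanishingly small part of the charge could carry a finite energy to arbitrarily high modes. Strict monotonicity of $h$ rules this out.

Fix $j\ge0$. Let $\eps_k\to0$, and let $\psi_k\in\cX$ be states whose charges, computed with $\eps=\eps_k$, satisfy
\beq\label{hyp}
Q\to1,\qquad(L,Z)\to(L_*,Z_*),\qquad L_*^2-|Z_*|^2\le\Big(j+\frac\de2\Big)^2,\qquad\limsup F\le h(j).
\eeq
We claim that {\it the third relation is then an equality, and a subsequence of $\psi_k$ converges in the norm of $\cX$ to a point of $\cM(L_*,Z_*)$.}

Both $H\le F$ and $E=L+\de Q/2+\eps_k^2F/4$ are bounded, so we may assume that $\psi_k$ converges weakly to some $u$. Since $D\le\eps_k^2F/2\to0$, the limit lies in $\cR$, and it has $Q=1$. Lower semicontinuity and (\ref{Hh}) give
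\beq\label{chain}
h(j(u))\le H(u)\le\liminf H(\psi_k)\le\limsup H(\psi_k)\le h(j),
\eeq
and hence $j(u)\ge j$.

The remainder $r_k=\psi_k-u$ tends weakly to zero. The quartic parts of $L$ and $Z$ are $O(\eps_k^2)$, and the cross terms between $u$ and $r_k$ in the quadratic parts vanish in the limit. Therefore
\beq
L_*=L_2(u)+L',\qquad Z_*=Z_2(u)+Z',\qquad(L',Z')=\lim\,(L_2(r_k),Z_2(r_k)).
\eeq
By (\ref{cone}), $|Z'|\le L'$, and so
\beq
\Big(j+\frac\de2\Big)^2\ge L_*^2-|Z_*|^2\ge\Big(j(u)+\frac\de2\Big)^2+2L'\big(L_2(u)-|Z_2(u)|\big).
\eeq
The last bracket is positive and $j(u)\ge j$, which forces $L'=Z'=0$ and $j(u)=j$. All the inequalities in (\ref{chain}) are then equalities, and $u\in\cM(L_*,Z_*)$.

To see that the convergence is strong, apply the identity $\sum_I\cE_I=L_2+D/2+\de Q/2$ to $r_k$. Here $L_2(r_k)\to L'=0$, $D(r_k)=D(\psi_k)\to0$, and $Q(r_k)\to0$ by weak continuity. Finally, weak convergence in $L^4(W)$ together with $H(\psi_k)\to H(u)$ implies strong convergence in that space. This proves the claim. Applied to sequences within $\cM(L_*,Z_*)$, it shows that this set is compact.

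Now fix $\cM=\cM(L_*,Z_*)$, and consider conservative solutions $\psi_k(t)$ of (\ref{wave}) with
\beq
\eps_k\to0,\qquad\dist(\psi_k(0),\cM)\to0,\qquad D(\psi_k(0))/\eps_k^2\to0 .
\eeq
Their charges satisfy (\ref{hyp}) at $t=0$, and hence along any sequence of times whatsoever. The claim then gives
\beq\label{alltime}
\sup_{t\in\mathbb R}\dist(\psi_k(t),\cM)\to0 .
\eeq

To find the motion along $\cM$, choose arbitrary times $t_k$ and put $\chi_k(\tau)=\psi_k(t_k+\tau/\eps_k^2)$ for $|\tau|\le\tau_0$. By (\ref{slow}), each amplitude $\al_n$ of $\chi_k$ has a $\tau$-derivative bounded uniformly in $k$. The Arzel\`a-Ascoli theorem and a diagonal argument provide a subsequence along which every $\al_n$ converges uniformly. The $\chi_k$ approach the compact set $\cM$ by (\ref{alltime}), and points of $\cM$ are determined by their $\al_n$. It follows that $\chi_k$ converges in $\cX$, uniformly in $\tau$, to a continuous curve in $\cM$. Passing to the limit in the integrated form of (\ref{slow}) shows that this curve solves the flow (\ref{flow}).

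This proves the following statement, since a sequence of counterexamples with $\theta\to0$ would contradict the convergence just established.

\medskip\noindent{\bf (II)} {\it Fix $\cM=\cM(L_*,Z_*)$, $\eta>0$ and $\tau_0>0$. There is $\theta>0$ with the following property. Let $0<\eps<\theta$, and let $\psi$ be a conservative solution of (\ref{wave}) with
\beq\label{data}
\dist(\psi(0),\cM)<\theta,\qquad D(\psi(0))<\theta\eps^2 .
\eeq
Then for every $t\in\mathbb R$ there is a solution $U_t(\tau)$ of the flow, lying in $\cM$, such that
\beq
\|\psi(t+\tau/\eps^2)-U_t(\tau)\|<\eta\qquad\text{for }|\tau|\le\tau_0 .
\eeq
In AdS$_3$, AdS$_4$ and on $S^3$, this applies to all initial data satisfying (\ref{data}).}

\medskip
The conditions (\ref{data}) define an open neighborhood of $\cM$ in $\cX$. Modes outside the maximally rotating sector, of either sign of the frequency, may be present with a relative size that is a small multiple of $\eps$. For regular $j$, taking $\tau_0=T(j)$ and $\eta\le1$ gives
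\beq\label{returns}
\sup_{t\in\mathbb R}\ \sum_I\Big|\,\cE_I\big(t+T(j)/\eps^2\big)-\cE_I(t)\Big|\le C\eta,
\eeq
where $C$ depends only on $\cM$. If $Z_*\ne0$, the combined oscillation of $|\al_0|^2$ and $|\al_1|^2$ over one period of the flow is a positive continuous function on the compact set $\cM$, and so has a positive minimum. For small $\eta$, a fixed fraction of the energy is therefore transferred and brought back in {\it every} time interval of length $T(j)/\eps^2$, however late.

\section{Exact returns at arbitrary amplitudes}\label{sec:exact}

We now take any $\eps>0$ and $j\ge\eps^2/2$, and let $(V,\Pi)$ be a minimizer of (\ref{P}). Using (\ref{Fdef}), equation (\ref{lagr}) becomes
\beq\label{crit}
d(E-\Omega J-\om Q)=0,\qquad0\le\Omega<1,
\eeq
where $\Omega=1/(1+\eps^2\nu)$ and $\om=\Omega(\de+\eps^2\mu)$. A degenerate minimizer satisfies (\ref{crit}) with $\Omega=0$. Varying $\Pi$ and $V$ in turn gives
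\beq
\Pi=-(i\om+\Omega\del_\ph)V,\qquad\cA V+\eps^2W|V|^2V=(i\om+\Omega\del_\ph)\Pi .
\eeq
These equations say that
\beq\label{rigid}
v=e^{-i\om t}\,V(\ph-\Omega t)
\eeq
is a weak solution of (\ref{wave}). We refer to fields of this form as rigid waves. Their spectrum is constant.

Because $\Omega\ne1$, the wave (\ref{rigid}) satisfies
\beq\label{ret}
v(t+T_\eps,\ph+T_\eps)=e^{-i\om T_\eps}\,v(t,\ph),\qquad T_\eps=\frac{2\pi}{1-\Omega}.
\eeq
Boosts commute with equal shifts of $t$ and $\ph$, so {\it the solution $Gv$ satisfies (\ref{ret}) as well.} A rotation and a constant phase do not affect the mode energies. Hence the spectrum of $Gv$ is exactly periodic with period $T_\eps$.

We must check that $Gv$ has finite energy, and control its dependence on the parameters. From (\ref{Gv}),
\beq
(Gv)(t,y)=\rho^{-(d-1)/2}\,e^{-i\om t'}\,V(\kappa_t(y)),
\eeq
where $\kappa_t(y)$ is the point $y'$ rotated by the angle $-\Omega t'$. The image of a constant time slice under the conformal map (\ref{boost}) is spacelike in $R\times S^d$, and $\kappa_t$ projects it along the vector field $\del_t+\Omega\del_\ph$. For $0\le\Omega\le1$, the endpoint included, this vector field is timelike or null, and so is transverse to any spacelike hypersurface. Thus $\kappa_t$ is a local diffeomorphism of $S^d$, and a global one since $S^d$ is compact and simply connected. It depends smoothly on $t$ and $\Omega$, and $c\circ\kappa_t=c/\rho$, so it preserves $\Sigma$ and changes $W$ by a smooth positive factor.

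Composition with such a family of maps is jointly continuous in the function and the parameters on each of $H^1_0$, $L^2$ and $L^4(W)$. Consequently, the Cauchy data of $Gv$ form a continuous curve in $\cX$. For fixed $G$, their value at $t=0$, which we denote by $\cB(\om,\Omega,V)$, is a continuous function of $\om\in\mathbb R$, $\Omega\in[0,1]$ and $V\in H^1_0\cap L^4(W)$. Commuting $G$ with the shifts once more, we find that the corotating data of $Gv$ are
\beq\label{psiG}
\psi^G(t)=\cB(\om,\Omega,V_t),\qquad V_t=e^{-i(\om-\de)t}\,V\big(\ph+(1-\Omega)t\big).
\eeq

For $B\ne0$, the solution $Gv$ is in general not another rigid wave. To see this, let $\mathfrak s\subset\mathfrak u(1,1)$ be the Lie algebra of symmetries that change $Gv$ only by a constant phase. It contains the boosted image of
\beq
\del_t+\Omega\del_\ph=\tfrac12(1+\Omega)K+\tfrac12(1-\Omega)(\del_t-\del_\ph).
\eeq
Suppose that it also contains $\del_t+\Omega'\del_\ph$. If $\Omega'\ne1$, the $\mathfrak{su}(1,1)$ parts of these two elements are non-proportional elliptic generators. Their repeated commutators span $\mathfrak{su}(1,1)$, and so $\mathfrak s=\mathfrak u(1,1)$. The measure $W|Gv|^4\,dt\,dy$, with $t$ taken modulo $2\pi$, is then finite and invariant. Its image under $z=\zeta e^{-it}$ is a finite nonzero M\"obius-invariant measure on the open unit disk, which does not exist.

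The remaining possibility is $\Omega'=1$. In that case $K$ acts by a phase on $v$ as well, so $V\propto e^{im\ph}$ and the minimizer has $J=mQ=m$, an integer. On the other hand, $J=j-\eps^2h_\eps(j)/2$ is strictly increasing in $j$. This can therefore happen for at most countably many $j$.

Finally, we fix a regular $j$ and let $\eps\to0$. We first show that
\beq\label{upper}
\limsup_{\eps\to0}h_\eps(j)\le h(j).
\eeq
Take a minimizer for $h(j)$, increase $|\al_0|$ slightly, and rescale to $Q=1$. The resulting state lies in $\cR$, has $J<j$, and has $F=H$ as close to $h(j)$ as we please. Its energy $\de+J+\eps^2H/2$ is below $\de+j$ for small $\eps$, which proves (\ref{upper}).

Minimizers for a sequence $\eps\to0$ have $L=E-\de/2-\eps^2F/4\to j+\de/2$, and their $Z$ is bounded. After passing to a subsequence, they satisfy (\ref{hyp}) with $L_*=j+\de/2$. The claim of section~\ref{sec:perp} shows that $Z_*=0$, and that a further subsequence converges in $\cX$ to a minimizer $u$ for $h(j)$. The maximally rotating components of (\ref{crit}) read
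\beq
\frac12\frac{\del H}{\del\bar\al_n}=\Big(\frac{\om-\de}{\eps^2}-\frac{1-\Omega}{\eps^2}\,n\Big)\al_n .
\eeq
The left-hand side converges, and $u$ has at least two nonzero amplitudes. Comparing with (\ref{stat}) for these two values of $n$, we get
\beq
\frac{\om-\de}{\eps^2}\to\lambda,\qquad\frac{1-\Omega}{\eps^2}\to\nu,\qquad\eps^2T_\eps\to T(j).
\eeq
The profile $V_{\tau/\eps^2}$ in (\ref{psiG}) thus converges to the field of $u_\tau$, uniformly for bounded $\tau$. At $\om=\de$ and $\Omega=1$, the map $\cB$ acts on maximally rotating profiles by (\ref{Gu}). By continuity of $\cB$, we conclude that $\psi^G(\tau/\eps^2)\to Gu_\tau$.

For $j<1$, the limit $u$ is unique up to a phase and a rotation, both of which are symmetries of (\ref{P}) for every $\eps$. We can then adjust the minimizers so that the whole family converges to any prescribed $u$. This completes the derivation of our last result.

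\medskip\noindent{\bf (III)} {\it In AdS$_{d+1}$ with any $d\ge2$ and $\de>d/2$, and on $S^3$, let $\eps>0$ and $j\ge\eps^2/2$. For every minimizer of (\ref{P}) and every boost $G$, the field $Gv$ is a global finite energy weak solution of (\ref{wave}) that satisfies the exact return relation (\ref{ret}). If $B\ne0$, it is not a rigid wave, except possibly for countably many $j$ at each $\eps$.

For regular $j$, one has $\eps^2T_\eps\to T(j)$ as $\eps\to0$. For fixed $G$, every sequence $\eps\to0$ has a subsequence along which $\psi^G(\tau/\eps^2)$ converges in $\cX$, uniformly for bounded $\tau$, to one of the flow solutions (\ref{flowsol}). Every flow solution of the form (\ref{ansatz}) with $Q=1$ and a time-dependent spectrum is the limit of such a family defined for all small $\eps$.}

\section{Discussion}\label{sec:disc}

We have shown that the periodic returns of maximally rotating waves belong to the cubic wave equation itself. They continue to exact solutions, they occur at arbitrarily large spin per unit charge, and they survive small perturbations of the initial data for an unlimited time. The mechanism involves two ingredients. Minimizing $E-J$ at fixed charge and bounded energy produces a pattern that rotates with angular velocity $\Omega<1$. A boost sets its center of mass on an orbit of unit frequency, and the returns are the beats between these two motions.

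The returns were viewed in \cite{CEL} as a hint of integrability. Our results do not settle that question, but they account for the returns without it. The three-dimensional manifold is invariant because it is the zero set of the nonnegative conserved quantity defined by (\ref{sharp}). Similarly, the absence of a turbulent cascade of energy near this manifold follows from finitely many conservation laws.

Some limitations should be kept in mind. Our compactness arguments give no rate of convergence, and (II) allows the phase of the oscillation to drift over many periods. For $d\ge4$, we have not proved that general data launch conservative solutions, so (II) is conditional there, although (I) and (III) are not. At large amplitudes, we have shown that the boosted solutions are not rigid, but time dependence of their spectrum has been established only at small $\eps$, for regular $j$. For $j>1$, we have neither a closed form for the minimizers nor their uniqueness. The method also does not cover the spherically symmetric conformal flow \cite{CF}, for which we know of no analog of (\ref{Fdef}).

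The step from (\ref{rigid}) to the return relation for $Gv$ uses only the isometries. It applies to any covariant field equation in AdS that has a rigidly rotating solution with $|\Omega|<1$, and it would be interesting to see whether it extends to gravitating fields through their asymptotic symmetries. Another natural target is the Gross-Pitaevskii equation in a harmonic trap, which arises from the AdS wave equation in the nonrelativistic limit \cite{CEL}. We expect that an analog of (II) holds there, and makes the vortex motions of \cite{LLL} persist far beyond the time scale of the LLL approximation.

\end{document}
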